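\documentclass[prb,twocolumn]{revtex4}
\usepackage{amsmath,amsfonts}
\def\vec#1{{\bf #1}}
\def\ket#1{|#1\rangle}
\def\bra#1{\langle #1|}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title{Optimal Charge-based Qubit Encoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how weakly a charge qubit in a planar quantum dot array of spacing $s$ can couple to a layer of charge traps at height $h$. The optimum over all arrays and encodings is $\exp[-(\pi+o(1))h/s]$, and a ring attains it. With random placement errors the optimum becomes $\exp[-\Theta((h/s)^{2/3})]$, so the dipole moment caused by misplaced dots is not a fundamental limit. For ideal rings we give heralded universal operations whose undetected errors are also exponentially small.
\end{abstract}

\maketitle

\section{Introduction}

Electric noise is the main obstacle to storing quantum information in the positions of electrons in a solid. A passive remedy is a decoherence free subspace (DFS), spanned by states that the noise cannot tell apart~\cite{DFS}. For quantum dots (QDs), Oi, Schirmer, Greentree and Stace obtained one by placing two electrons on either diagonal of a square~\cite{Oi}. Uniform fields then drop out, and a trap at distance $r$ couples as $r^{-3}$ instead of $r^{-2}$. However, placement errors restore a dipole moment, and the gates pass through unprotected states.

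Quadrupole qubits have since been proposed and realized in triple dots~\cite{Friesen,Koski}, and proposed in single dots~\cite{pO}. Hentschel \emph{et al.} analyzed phonon decoherence in planar arrays of higher multipole order~\cite{Hentschel}. In distributed sensing, Hamann \emph{et al.} found exponential suppression of noise from a distant region~\cite{Hamann}. They use real weights produced by timed spin flips, whereas static charges allow only the weights $0,\pm1$. To our knowledge, neither the best possible protection of a charge qubit nor the true cost of placement errors has been determined.

Here we find both in the model of Ref.~\onlinecite{Oi}. Point-like dots lie in a plane, at least $s$ apart, at a depth $h=Hs$ below a layer of traps. Let $K$ be the dimensionless root-mean-square coupling to the traps, defined in Eq.~(\ref{K}). The four-dot qubit has $K\approx0.54H^{-2}$, and placement errors of size $\sigma$ add a term of order $\sigma/h$. We prove that for large $H$ the infimum over all finite arrays and all encodings obeys
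\begin{equation}
e^{-\pi H-C\sqrt H\ln H}\le K_{\rm opt}\le C\sqrt H\,e^{-\pi H}.
\label{law1}
\end{equation}
For a square array with Gaussian placement errors, $0<\sigma\le s$, we prove that with high probability the best encoding chosen after fabrication obeys
\begin{equation}
e^{-CH^{2/3}\ln(es/\sigma)}\le K_{\min}\le e^{-C'H^{2/3}}.
\label{law2}
\end{equation}
The lower bound holds for every nominal design. Finally, we extend the exponential protection of the ideal array to heralded universal operations. Throughout, $\hbar=1$, and $C,C'$ are positive absolute constants that may change from line to line.

\section{Classical Noise}

We consider spin-polarized electrons and one orbital per dot, with dots at $\vec x_j=(u_j,v_j)$. A configuration is a set of occupied dots. Take two configurations with equal electron number as logical states, and let $c_j\in\{0,\pm1\}$ be the difference of their occupations of dot $j$. With tunneling off, a potential $f(\vec x,t)$ causes no leakage, however fast it fluctuates. It only produces the relative phase $\int dt\sum_jc_jf(\vec x_j,t)$.

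Our reference array is a ring of $2n$ dots at angles $\pi j/n$, with
\begin{equation}
c_j=(-1)^j,\qquad\text{radius } a=\frac{s}{2\sin(\pi/2n)}.
\label{ring}
\end{equation}
The cases $n=1,2$ are the dipole and quadrupole qubits. The geometry is not new: it is a multipole array of the type in Ref.~\onlinecite{Hentschel}, and alternating rings also occur in sensing~\cite{Hamann} and subradiance~\cite{Asenjo}.

The alternating sum keeps only those angular harmonics that are odd multiples of $n$. All polynomial potentials of degree below $n$ therefore cancel, and a remote trap couples as $r^{-(n+1)}$. No pair of $n$-electron configurations cancels more orders, since the sums $\sum(u+iv)^l$ with $l\le n$ determine a configuration by Newton's identities. Multipole order alone does not identify the best device, however, because the ring grows with $n$ while the traps stay at the same height.

\section{Charge Trap Noise}

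Traps at in-plane positions $\vec y_i$ give the Hamiltonian
\begin{equation*}
V(t)=\kappa\sum_i\xi_i(t)\Phi(\vec y_i),\quad
\Phi(\vec y)=\sum_j\frac{\hat n_j}{\sqrt{|\vec y-\vec x_j|^2+h^2}},
\end{equation*}
where $\hat n_j$ are the occupations and $\xi_i=\pm1$ are independent processes of zero mean. Trap $i$ couples to the qubit with strength $k_i=\kappa\sum_jc_j(|\vec y_i-\vec x_j|^2+h^2)^{-1/2}$. The figure of merit of Ref.~\onlinecite{Oi} is $k_{\rm eff}^2=\sum_ik_i^2$. The coherence starts as $1-k_{\rm eff}^2t^2/2$, and since $\cos\phi\ge1-\phi^2/2$ it never falls below this curve, whatever the switching rates.

For uniformly distributed traps of density $\nu$, the mean of $k_{\rm eff}^2$ is $\nu\kappa^2K^2$. The Fourier transform of $(y^2+h^2)^{-1/2}$ is $2\pi e^{-qh}/q$, so Parseval's identity gives
\begin{equation}
K^2=\int\frac{d^2q}{q^2}\,e^{-2qh}|\rho(\vec q)|^2,\quad
\rho(\vec q)=\sum_jc_je^{i\vec q\cdot\vec x_j}.
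\label{K}
\end{equation}
For large $H$, the dipole has $K^2\approx\pi/4H^2$ and the quadrupole has $K^2\approx3\pi/32H^4$.

Superpositions of configurations cannot improve on the best pair. The fidelity of a state with its noise-free evolution starts as $1-t^2\,{\rm Var}\,V$. If configuration $S$ has probability $p_S$ in this state, the trap-averaged variance is
\begin{equation*}
\tfrac12\nu\kappa^2\sum_{S\ne S'}p_Sp_{S'}K(S,S')^2 .
\end{equation*}
Average over the Bloch sphere of any two-dimensional code of fixed electron number, with projector $P$. The mean of $\sum_Sp_S^2$ is $\frac13\sum_S\bra SP\ket S^2\le\frac23$. The mean variance is thus at least $\nu\kappa^2K_{\min}^2/6$, where $K_{\min}$ is the minimum over pairs of configurations, and the best pair gives equality. It therefore suffices to study pairs.

We begin with the upper bound in Eq.~(\ref{law1}). For the ring, expanding $\rho$ in Bessel functions gives
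\begin{equation*}
K^2=16\pi n^2\!\!\sum_{m=n,3n,\dots}\!\!I_m,\quad
I_m=\int_0^\infty\! J_m(qa)^2e^{-2qh}\frac{dq}q .
\end{equation*}
Put $\sinh\eta=h/a$. The standard formulas~\cite{GR}
\begin{gather*}
\int_0^\infty J_m(qa)^2e^{-2qh}dq=\frac{Q_{m-1/2}(\cosh2\eta)}{\pi a},\\
Q_{m-1/2}(\cosh x)=\int_x^\infty\frac{e^{-mt}\,dt}{\sqrt{2\cosh t-2\cosh x}}
\end{gather*}
can be combined with $\cosh t-\cosh x\ge(t-x)\sinh x$. Integrating the first formula over the depth, from $h$ to $\infty$, we obtain
\begin{equation*}
I_m\le\int_\eta^\infty\!\sqrt{\frac{\coth t}{\pi m}}\,e^{-2mt}dt
\le\frac{\sqrt{\coth\eta}\;e^{-2m\eta}}{2\sqrt\pi\,m^{3/2}} .
\end{equation*}
Summing over $m$ with $m^{-3/2}\le n^{-3/2}$,
\begin{equation}
K^2\le\frac{4\sqrt{\pi n\coth\eta}}{\sinh2n\eta}.
\label{ringK}
\end{equation}
For $n=\lceil H^{3/2}\rceil$ we have $n\eta=\pi H-O(1)$ and $n\coth\eta=O(H^2)$, which proves the upper bound. Small rings already help. At $H=5$, twelve dots give $K<2.6\times10^{-4}$, against about $2\times10^{-2}$ for the quadrupole.

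One might expect to do better with a filled array. An infinite checkerboard, for example, has decay constant $\sqrt2\pi$. We now show that the edge of any finite array rules this out. For a test function $f(\vec x)=\int\tilde f(\vec q)e^{i\vec q\cdot\vec x}d^2q$, the Cauchy--Schwarz inequality gives
\begin{equation}
\Big|\sum_jc_jf(\vec x_j)\Big|\le K\|f\|,\quad
\|f\|^2=\int|\tilde f|^2q^2e^{2qh}d^2q .
\label{dual}
\end{equation}
We build $f$ from Ingham's kernel~\cite{Ingham} along the edge. Across the edge we use a harmonic measure estimate, in the manner of Borwein, Erd\'elyi and K\'os~\cite{BEK}.

Set $s=1$ and discard the dots with $c_j=0$. Put the origin at a remaining dot of smallest $v$, so that all $v_j\ge0$. For $0<\delta\le\frac12$ let $\Lambda=\pi(1+\delta^2)/\sqrt{1-\delta^2}$ and
\begin{equation*}
G(u)=\frac{\cos\Lambda u}{1-(2\Lambda u/\pi)^2}
=\frac{\pi}{4\Lambda}\int_{-\Lambda}^{\Lambda}\cos\frac{\pi q}{2\Lambda}\,e^{iqu}dq .
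\end{equation*}
Then $G(0)=1$ and $|G(u)|\le C/(1+u^2)$. The dots with $v_j<\delta$ have $u$-coordinates at least $\sqrt{1-\delta^2}$ apart. Excluding the dot at the origin, their sum of $|G(u_j)|$ is at most
\begin{equation}
2\sum_{l\ge1}\frac1{4l^2(1+\delta^2)^2-1}\le\frac1{(1+\delta^2)^2}\le1-\delta^2 ,
\label{edge}
\end{equation}
where we used $\sum_{l\ge1}(4l^2-1)^{-1}=\frac12$.

In any horizontal strip of height $\frac12$ the $u$-coordinates are at least $\sqrt3/2$ apart, so the sum of $|G(u_j)|$ over the strip is at most $C$. Summing over strips, with $\sinc x=\sin x/x$, gives $\sum_j|G(u_j)|\sinc^2(\delta v_j)\le A/\delta$ for an absolute constant $A\ge1$. The entire function
\begin{equation*}
F(p)=\sum_jc_jG(u_j)\sinc^2(\delta v_j)\,e^{ipv_j}
\end{equation*}
is therefore bounded by $A/\delta$ on ${\rm Im}\,p\ge0$.

Take $\tau=\delta^{-1}\ln(2A/\delta^3)$. At $p=i\tau$ the dots with $v_j\ge\delta$ contribute at most $(A/\delta)e^{-\tau\delta}=\delta^2/2$. With Eq.~(\ref{edge}), this gives $|F(i\tau)|\ge\delta^2/2$. Seen from $i\tau$, the interval $[-\delta,\delta]$ has harmonic measure $\omega=\frac2\pi\arctan(\delta/\tau)\ge\delta/2\tau$. Let $F_*$ be the maximum of $|F|$ on this interval. Since $\ln|F|$ is subharmonic, $\delta^2/2\le F_*^{\omega}(A/\delta)^{1-\omega}$, and hence
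\begin{equation*}
\ln F_*\ge-2\delta^{-2}\ln^2(2A/\delta^3).
\end{equation*}

For real $|p|\le\delta$, $F(p)$ is a sum of the form in Eq.~(\ref{dual}). Its $\tilde f$ is bounded by $C/\delta$ and supported in $|q_u|\le\Lambda$, $|q_v|\le3\delta$. There $q\le\pi+C\delta^2$, so $\|f\|\le C\delta^{-1/2}e^{(\pi+C\delta^2)H}$. It follows that
\begin{equation*}
\ln K\ge-\pi H-CH\delta^2-C\delta^{-2}\ln^2(1/\delta).
\end{equation*}
The choice $\delta^2=H^{-1/2}\ln H$ completes the proof of Eq.~(\ref{law1}). The bound does not depend on the number of dots or electrons.

\section{Robustness of Encoding}

Suppose that each in-plane coordinate of each dot has an independent Gaussian error of standard deviation $\sigma$. If a pair of configurations differing on $m$ dots is chosen in advance, $\rho(\vec q)$ has variance $m(1-e^{-\sigma^2q^2})$. The mean of $K^2$ is then at least
\begin{equation*}
2\pi m\int_0^\infty(1-e^{-\sigma^2q^2})e^{-2qh}\frac{dq}q\approx\frac{\pi m\sigma^2}{2h^2}
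\quad(\sigma\ll h).
\end{equation*}
This is the residual dipole noted in Ref.~\onlinecite{Oi}, and higher multipole order does not remove it.

It can be removed by choosing the configurations after fabrication. For \emph{any} $N\ge100$ dots in a square of side $h/\sqrt2$, there are two configurations of equal electron number with
\begin{equation}
K\le10\,N^{4/3}\,2^{-(6N)^{1/3}} .
\label{pigeon}
\end{equation}
The proof adapts the pigeonhole argument for the Prouhet--Tarry--Escott problem~\cite{HW}. Center the square at the origin, let $d=h/2\sqrt2$, and define
\begin{equation*}
\mu_l=\max_{\alpha+\beta=l}\Big|\sum_jc_j(u_j/d)^\alpha(v_j/d)^\beta\Big| .
\end{equation*}
The term of degree $l$ in the Taylor series of $\rho$ is at most $\mu_l(qh/2)^l/l!$ in modulus. The triangle inequality in Eq.~(\ref{K}) gives, when $\mu_0=0$,
\begin{equation*}
K\le\sum_{l\ge1}\frac{\mu_l}{2^l}\left[\frac{2\pi(2l-1)!}{4^l\,l!^2}\right]^{1/2}
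\le\sqrt{\frac\pi2}\sum_{l\ge1}\frac{\mu_l}{2^l}.
\end{equation*}

Let $D=\lfloor(6N)^{1/3}\rfloor-1$, so that $2^D>N+1$. As the configuration varies, each scaled moment stays in an interval of length $N$. For each of the $l+1$ moments of degree $l$, $1\le l\le D$, cut this interval into $2^{D-l}$ equal bins. Sort the $2^N$ configurations by these bins and by electron number. Because
\begin{equation*}
\sum_{l=1}^D(l+1)(D-l)=\frac{D(D+1)(D+2)}6-D\le N-D,
\end{equation*}
there are at most $(N+1)2^{N-D}<2^N$ classes, and two configurations share a class. For this pair $\mu_0=0$, $\mu_l\le N2^{l-D}$ for $l\le D$, and $\mu_l\le N$ otherwise. Thus $K\le\sqrt{\pi/2}\,N(D+1)2^{-D}$, which implies Eq.~(\ref{pigeon}).

Now let the nominal design contain a square lattice patch of spacing $s$ and side $h$. If no coordinate is displaced by more than $h/10$ and $H$ is large, at least $H^2/5$ dots land in the central square of side $h/\sqrt2$. Equation~(\ref{pigeon}) then gives the upper bound in Eq.~(\ref{law2}).

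The exponent $2/3$ cannot be improved. Take any $N$ nominal sites at least $s$ apart, any $0<\sigma\le s$, and $H$ larger than an absolute constant. Write $L=H^{2/3}$. We show that with probability at least $1-2Ne^{-L}$, every nonzero vector $c\in\{0,\pm1\}^N$ has
\begin{equation}
K\ge\exp[-CL\ln(es/\sigma)].
\label{floor}
\end{equation}
As in random number partitioning~\cite{KKLO}, we bound the probability that one $c$ is exceptionally good and then sum over $c$. The sum must be localized, so that the exponent does not depend on $N$.

Set $h=1$. We condition on no coordinate being displaced by more than $1/10$, which fails with probability at most $4Ne^{-H^2/200}\le Ne^{-L}$. The coordinates remain independent, with unimodal densities bounded by $1/\sigma$. Since $\sigma\le s$, the planar densities of all the dots sum to at most $C/\sigma^2$ at any point. Tile the plane by unit squares and assign each dot to the tile of its nominal site. No tile has more than $2H^2$ dots.

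Given $c$, let $W$ be a tile with the largest number $m$ of nonzero $c_j$. Center it at the origin, and let $W'$ be the union of its eight neighbors. With $A$ now a large absolute constant, define
\begin{gather*}
\Gamma=\frac{Ae^{L/m}}{m\sigma^2}\ge\frac{AH^2}{m}e^{L/m},\qquad k=\lceil m^{1/3}\rceil,\\
\beta=k\Gamma^{11}/\sigma,\qquad T=\beta\Gamma^{44k}.
\end{gather*}
We have $k\le\min(m,2m^{1/3})$, and $x^{1/3}\ln(A/x)$ is bounded for $x=m/H^2\le2$. Hence $k\ln\Gamma$ and $\ln T$ are both at most $CL\ln(es/\sigma)$. We can therefore fix $M=C_1L\ln(es/\sigma)$, with $C_1$ absolute, such that $M\ge\max(k,L)$ and $\epsilon=e^{-M}$ satisfies $T\epsilon\le\Gamma^{-5k}$ for every $m$.

Let $\chi$ be the indicator of $[-1,1]^2$ convolved with a Gaussian of variance $1/25M$ per coordinate. The Gaussian tail bound gives $1-\chi\le4e^{-2M}$ at the dots of $W$. It also shows that $\chi$ sums to at most $CH^2e^{-2M}$ over all dots outside $W\cup W'$. For $\vec l\in\{1,\dots,k\}^2$ put $f_{\vec l}=\chi e^{i\vec l\cdot\vec x}$. Then $|\tilde f_{\vec l}|\le e^{-|\vec q-\vec l|^2/50M}$, so $\|f_{\vec l}\|\le e^{C_2M}$ with $C_2$ absolute. If $K\le e^{-(C_2+2)M}$, Eq.~(\ref{dual}) implies that for all $\vec l$
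\begin{equation}
\Big|\sum_{j\in W}c_je^{i\vec l\cdot\vec x_j}+\sum_{j\in W'}c_jf_{\vec l}(\vec x_j)\Big|\le CH^2e^{-2M}\le\epsilon .
\label{event}
\end{equation}
This event involves only nine tiles, and we now bound its probability.

Fix the positions in $W'$, and call the complex sums in Eq.~(\ref{event}) $Y_{\vec l}$. The indicator of the event is at most $e^{k^2/2}\exp(-\sum|Y_{\vec l}|^2/2\epsilon^2)$. The exponential is the mean of $\exp(i\,{\rm Re}\sum\zeta_{\vec l}Y_{\vec l})$ over independent complex Gaussians $\zeta_{\vec l}$ of variance $\epsilon^{-2}$ per real component. The probability that all $|\zeta_{\vec l}|\le T$ is at most $(T\epsilon)^{2k^2}\le\Gamma^{-10m}$. By independence of the dots,
\begin{equation}
\Pr\le e^{2m}\Big[\Gamma^{-10m}+\sup_{\max|\zeta_{\vec l}|>T}\prod_j|\varphi_j|\Big].
\label{esseen}
\end{equation}
Here the product is over the $m$ dots of $W$ with $c_j\ne0$, $\varphi_j$ is the mean of $e^{ip(\vec x_j)}$, and $p(\vec x)={\rm Re}\sum\zeta_{\vec l}e^{i\vec l\cdot\vec x}$.

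To bound $\varphi_j$ we need to know that $p'=\partial_up$ is rarely small. If a polynomial $P$ of degree at most $2k$ has a coefficient $b\neq0$, then
\begin{equation}
\int_0^{2\pi}|P(e^{iu})|^{-1/4k}du\le C|b|^{-1/4k}.
\label{holder}
\end{equation}
To see this, write $P(z)=b_0\prod_i(z-w_i)$ and note that $|b|\le2^{2k}|b_0|\prod_i\max(1,|w_i|)$. Then apply H\"older's inequality with $2k$ factors, using the fact that $\int_0^{2\pi}[\max(1,|w|)/|e^{iu}-w|]^{1/2}du$ is bounded uniformly in $w$.

In the supremum in Eq.~(\ref{esseen}), $p'$ is a trigonometric polynomial of degree at most $k$ in each variable, with a coefficient exceeding $T/2$ in modulus. Apply Eq.~(\ref{holder}) in $u$ and then in $v$. By Markov's inequality, the part of $[-\pi,\pi]^2$ where $|p'|\le\beta$ has area at most $C(\beta/T)^{1/4k}=C\Gamma^{-11}$.

For fixed $v$, the rest of the $u$-interval splits into at most $Ck$ pieces on which $p'$ is monotonic and $|p'|>\beta$. Integration by parts against the unimodal density bounds the contribution of each piece to $\varphi_j$ by $C/\beta\sigma$. Using the bound on the sum of the densities,
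\begin{equation*}
\frac1m\sum_j|\varphi_j|\le\frac{C\Gamma^{-11}}{m\sigma^2}+\frac{Ck}{\beta\sigma}\le\Gamma^{-10}
\end{equation*}
when $A$ is large. The geometric mean is no larger than the arithmetic mean, so Eq.~(\ref{esseen}) gives $\Pr\le2e^{2m}\Gamma^{-10m}$.

On the nine tiles, $c$ has at most $9m$ nonzero entries among at most $18H^2$. The number of such patterns is at most $(4eH^2/m)^{9m}\le(4e\Gamma/A)^{9m}$. For given $W$ and $m$, the probability that any pattern satisfies Eq.~(\ref{event}) is therefore at most
\begin{equation*}
2e^{2m}(4e/A)^{9m}\Gamma^{-m}\le2^{-m}e^{-L}.
\end{equation*}
Summing over $m$ and over at most $N$ occupied tiles proves Eq.~(\ref{floor}), and with it Eq.~(\ref{law2}).

The two laws differ greatly in what they require of fabrication. To reach the rate in Eq.~(\ref{law1}) with fewer than $e^{L/2}$ dots, $\sigma/s$ must be exponentially small in $H^{1/3}$. The upper bound in Eq.~(\ref{law2}) holds even for $\sigma=s$.

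\section{Quantum Gates}

For any pair of configurations, biasing a dot with $c_j\ne0$ gives the phase gate $\sigma_z^\phi$. We assume a switchable density--density coupling between such dots in two qubits (compare Ref.~\onlinecite{SOG}), which gives a controlled-phase gate. Both operations stay inside the code, so their noise is the same as during storage.

In a disordered array with connected tunnel couplings, $\sigma_x$ rotations can be made one hop at a time. For almost all dot positions, the Coulomb detuning of a given hop is different for every arrangement of the other electrons. A sufficiently weak resonant pulse therefore mixes just one pair of configurations, to any desired accuracy. We move $\ket1$ by such pulses until it is one hop from $\ket0$, apply a partial pulse, retrace the path, and correct the known phases. As in Ref.~\onlinecite{Oi}, the intermediate states are unprotected.

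In an ideal ring this exposure can be prevented from causing undetected errors. It is enough to protect the preparation of $\ket+$ and the measurement of $\sigma_x$, since together with the diagonal gates these are universal~\cite{RB}. The approach resembles that used for rotation-symmetric bosonic codes~\cite{GCB}.

We use two concentric rings of $2n\ge4$ dots, with radii $a$ and $b=a+s$ and one electron in each radial pair. Let $Z_j=\pm1$ when electron $j$ is on the outer or inner ring, and let $X_j$ move it between them. The logical states are the two alternating patterns. Each ring obeys Eq.~(\ref{ringK}) with its own radius, so $K\le C\sqrt He^{-\pi H}$ for $n=\lceil H^{3/2}\rceil$. With a common bias and a common barrier, the Hamiltonian is
\begin{equation*}
\mathcal H=\sum_{j<k}J(l_{jk})Z_jZ_k+\Delta(t)\sum_jZ_j-\Omega(t)\sum_jX_j ,
\end{equation*}
where $l_{jk}\le n$ is the distance around the ring. It commutes with the cyclic shift $R$. The states $\ket\pm\propto\ket0\pm\ket1$ have $R=\pm1$. The state $\ket{\rm in}$, with the inner ring full, has $R=1$.

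At $\Delta=\Omega=0$ the logical states are the only ground states, by a convexity argument of the type given by Hubbard~\cite{Hubbard}. The full Coulomb interaction gives
\begin{equation*}
J(l)\propto\frac{a+b}{2\sqrt{ab}}\,\frac1w-\frac1{\sqrt{s^2+w^2}},\quad w=2\sqrt{ab}\sin\frac{\pi l}{2n}.
\end{equation*}
This is positive, decreasing and strictly convex in $w$, and $w$ is increasing and concave in $l$. Hence $J(l)=J(n)+\sum_{r=2}^n\gamma_r\max(r-l,0)$ with all $\gamma_r>0$. Up to a constant, twice the energy is
\begin{equation*}
J(n)\Big(\sum_jZ_j\Big)^2+\sum_{r=2}^n\gamma_r\sum_j(Z_{j+1}+\dots+Z_{j+r})^2 .
\end{equation*}
The alternating patterns minimize every term, and they alone minimize the term $r=2$.

Now sweep slowly along $\Delta=\Delta_1x$, $\Omega=\Omega_1x(1-x)$ for $0\le x\le1$, with $\Omega_1>0$ and $\Delta_1$ large. Similar sweeps create cat states of Rydberg atoms~\cite{Omran}. For $\Omega>0$, the Perron--Frobenius theorem gives a unique ground state, which has $R=1$. The lowest level in this sector is also simple at both ends, so the sweep takes $\ket+$ to $\ket{\rm in}$.

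In the sector $R=-1$, the state $\ket-$ follows an analytic eigenvalue branch. This branch has at most finitely many crossings, through which the adiabatic theorem still holds~\cite{Kato}. For large $\Delta_1$ it ends in a state with a definite number $N_{\rm out}\ne0$ of outer electrons. The reverse sweep restores $\ket\pm$ up to phases.

We assume ideal projective measurements of $N_{\rm out}$ and of the parities $Z_jZ_{j+1}$~\cite{Mao}. The code check consists of accepting only if all parities are $-1$. To prepare $\ket+$, load $\ket{\rm in}$, sweep in reverse, and check the code. To measure $\sigma_x$, sweep forward and report $+$ if $N_{\rm out}=0$. Otherwise sweep back, check the code, apply $\sigma_z$, sweep forward again, and report $-$ if $N_{\rm out}=0$. Any other outcome is a heralded failure. Apart from $\sigma_z$, every sweep and every projector in an accepted run commutes with $R$.

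Up to a global phase, any finite set of traps adds a term $\sum_j\mathcal V(\pi j/n,t)Z_j$, where $\mathcal V(\theta,t)$ is half the potential difference between the rings at angle $\theta$. For complex $\theta$, the squared distance from a trap to either ring has real part at least $h^2-b^2\sinh^2{\rm Im}\,\theta$. Thus $\mathcal V$ is analytic for $|{\rm Im}\,\theta|\le\eta'$ whenever $\eta'<\arsinh(h/b)$. Define
\begin{equation*}
B=2n\int dt\max_{|{\rm Im}\,\theta|\le\eta'}|\mathcal V(\theta,t)| ,
\end{equation*}
integrated over the whole operation, including measurements. Let $U$ be any product of noisy evolutions and projectors commuting with $R$, and let $P_\pm$ project onto $R=\pm1$. Then, for arbitrary time dependence of the traps and to all orders in their strength,
\begin{equation}
\|P_\mp UP_\pm\|\le\varepsilon\equiv\frac{e^B-1}{\sinh n\eta'} .
\label{select}
\end{equation}

To prove this, let $U(\alpha)$ be the same product with $\mathcal V(\theta+\alpha,t)$ in place of $\mathcal V(\theta,t)$. By the Dyson series, $U(\alpha)$ is analytic in the strip $|{\rm Im}\,\alpha|\le\eta'$ and differs there from its noise-free value by at most $e^B-1$ in norm. Its Fourier coefficients therefore obey $\|U_m\|\le(e^B-1)e^{-|m|\eta'}$ for $m\ne0$. Since $R^\dagger U(\alpha)R=U(\alpha+\pi/n)$, only odd multiples of $n$ connect $R=1$ with $R=-1$. Summing over these gives Eq.~(\ref{select}).

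An accepted preparation is thus $\lambda\ket++\lambda'\ket-$ with $|\lambda'|\le\varepsilon$. A record reporting $\pm$ applies a multiple of $\bra\pm$, plus a term of norm at most $2\varepsilon$ and the storage error of the $\sigma_z$ step. For slow sweeps and $B\ll1$, the operations succeed with probability close to one. Choosing $n=\lceil H^{3/2}\rceil$ and $\eta'=(1-\gamma)\arsinh(h/b)$, for any fixed $0<\gamma<1$, gives
\begin{equation*}
\varepsilon\le C(e^B-1)\,e^{-(1-\gamma)\pi H}
\end{equation*}
at large $H$. The exposure to dipole noise, measured by $B$, therefore sets the rate of heralded failures, while undetected errors carry an additional exponentially small factor. We have not bounded the sweep time, so high success probability is established only for sufficiently weak noise at given $H$.

\section{Conclusion}

We have found the optimal trap coupling of planar charge qubits. With exact placement it decays as $e^{-\pi h/s}$ to leading exponential order, and no array or encoding improves the constant $\pi$. With placement errors of any fixed relative size up to the dot spacing, the optimum is a stretched exponential with exponent $2/3$. Both replace the power laws of quadrupole encodings.

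The results concern point-like dots with $h$ large compared with $s$, and they do not include phonons. The lower bounds apply to the initial decay of fidelity. They do not exclude further suppression of slow noise by energy gaps or pulse sequences. Equation~(\ref{pigeon}) is an existence result: its constants are useful only for large arrays, it requires accurate knowledge of the fabricated positions, and it gives no efficient search. Finding good configurations efficiently, and protecting all operations in disordered arrays, remain open problems.

\begin{thebibliography}{99}
\bibitem{DFS} P. Zanardi and M. Rasetti, Phys. Rev. Lett. \textbf{79}, 3306 (1997); D. A. Lidar, I. L. Chuang, and K. B. Whaley, \emph{ibid.} \textbf{81}, 2594 (1998).
\bibitem{Oi} D. K. L. Oi, S. G. Schirmer, A. D. Greentree, and T. M. Stace, Phys. Rev. B \textbf{72}, 075348 (2005); quant-ph/0412122.
\bibitem{Friesen} M. Friesen, J. Ghosh, M. A. Eriksson, and S. N. Coppersmith, Nat. Commun. \textbf{8}, 15923 (2017).
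\bibitem{Koski} J. V. Koski \emph{et al.}, Nat. Phys. \textbf{16}, 642 (2020).
\bibitem{pO} J. H. Caporaletti and J. P. Kestner, arXiv:2411.06058 and arXiv:2607.15993; Y. Oda and J. P. Kestner, arXiv:2608.21542.
\bibitem{Hentschel} M. Hentschel, D. C. B. Valente, E. R. Mucciolo, and H. U. Baranger, Phys. Rev. B \textbf{76}, 235309 (2007).
\bibitem{Hamann} A. Hamann, P. Sekatski, and W. D\"ur, arXiv:2106.13828.
\bibitem{Asenjo} A. Asenjo-Garcia \emph{et al.}, Phys. Rev. X \textbf{7}, 031024 (2017).
\bibitem{GR} I. S. Gradshteyn and I. M. Ryzhik, \emph{Table of Integrals, Series, and Products}, Secs. 6.612 and 8.715.
\bibitem{Ingham} A. E. Ingham, Proc. Cambridge Philos. Soc. \textbf{46}, 535 (1950).
\bibitem{BEK} P. Borwein, T. Erd\'elyi, and G. K\'os, Proc. London Math. Soc. \textbf{79}, 22 (1999).
\bibitem{HW} G. H. Hardy and E. M. Wright, \emph{An Introduction to the Theory of Numbers}, Chap. XXI.
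\bibitem{KKLO} N. Karmarkar, R. M. Karp, G. S. Lueker, and A. M. Odlyzko, J. Appl. Probab. \textbf{23}, 626 (1986); P. Turner, R. Meka, and P. Rigollet, arXiv:1910.13972.
\bibitem{SOG} S. G. Schirmer, D. K. L. Oi, and A. D. Greentree, Phys. Rev. A \textbf{71}, 012325 (2005).
\bibitem{RB} R. Raussendorf and H. J. Briegel, Phys. Rev. Lett. \textbf{86}, 5188 (2001).
\bibitem{GCB} A. L. Grimsmo, J. Combes, and B. Q. Baragiola, Phys. Rev. X \textbf{10}, 011058 (2020).
\bibitem{Hubbard} J. Hubbard, Phys. Rev. B \textbf{17}, 494 (1978).
\bibitem{Omran} A. Omran \emph{et al.}, Science \textbf{365}, 570 (2019).
\bibitem{Kato} T. Kato, J. Phys. Soc. Jpn. \textbf{5}, 435 (1950).
\bibitem{Mao} Charge parity meters are discussed by W. Mao, D. V. Averin, R. Ruskov, and A. N. Korotkov, Phys. Rev. Lett. \textbf{93}, 056803 (2004).
\end{thebibliography}

\end{document}
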